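# Causal identification from undersampled Gaussian time series in the presence of feedback and unmeasured confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamical system is often recorded more slowly than it evolves. Many fast systems then share the same observed autocovariances, and the main existing results for recovering the true one require non-Gaussian innovations. We determine what the autocovariances alone identify in first-order linear systems in which each series may depend on its own past. For every causal graph, including graphs with feedback and confounded innovations, and for almost all parameters, the true graph is contained in the graph of every other explanation of the data. This holds when the sampling rate, the aggregation weights and the measurement error are all unknown. We then give necessary and sufficient graphical conditions for identifying the rate and the coefficients under arbitrary zero restrictions. With independent innovations and at least one causal edge, the graph, the rate and the coefficients are all identified, apart from an unavoidable sign at even rates. The same analysis settles the generic aliasing problem for continuous-time systems under zero restrictions.

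## 1 Introduction

Neural populations interact over tens of milliseconds, while functional imaging records them about once a second. Prices and production adjust far more often than national accounts are published. In both settings, indirect effects appear direct and lagged effects appear as contemporaneous correlation. The graph fitted to the recorded series can therefore differ substantially from the graph of the system.

We study whether the fast system can be recovered from the autocovariances of the slow record. For Gaussian data with mean zero, these contain all the available information.

In econometrics this question is known as the *aliasing problem*. Phillips (1973) showed that a sampled linear diffusion can have many drift matrices, and gave a rank condition under which linear restrictions select one. Hansen and Sargent (1983) showed that positivity of the innovation covariance typically leaves finitely many. Blevins (2017) studied the generic sufficiency of about $p/2$ linear restrictions for $p$ series. Palm and Nijman (1984) described the corresponding ambiguity in discrete time. Anderson et al. (2016) proved generic identifiability when at least one series is observed at the fast rate.

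In causal discovery the question is known as *undersampling*. Danks and Plis (2013), Plis et al. (2015) and Hyttinen et al. (2016) find the fast graphs that are compatible with the graph of the record, and there are often many. Gong et al. (2015, 2017) and Tank et al. (2019) recover the coefficients under non-Gaussian innovations, and motivate that assumption by the failure of identification in the Gaussian case. The idea of choosing the sparsest alias appears in Yue et al. (2021). To our knowledge, it was not known whether this choice is correct for every graph, or which zero restrictions are necessary and sufficient for identification.

We answer both questions for almost all parameter values. (a) We show that an alias can add causal or confounding edges but cannot remove one. (b) We characterize when the sampling rate is identified. (c) We describe all coefficient matrices that are compatible with a given set of zero restrictions. (d) We deduce that independence of the innovations is enough for identification, without non-Gaussianity or knowledge of the graph. (e) We obtain the corresponding results in continuous time, and a consistent estimator of the graph.

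## 2 Learning directed interactions from a slow record

The system consists of $p$ stationary series satisfying

$$X_t=AX_{t-1}+e_t. \tag{1}$$

The matrix $A$ has spectral radius less than one, and $e_t$ is white noise with positive definite covariance $\Omega$. The entry $A_{ij}$ is the effect of series $j$ on series $i$. An off-diagonal entry $\Omega_{ij}$ represents unmeasured, serially uncorrelated common causes. The covariance $\Sigma$ of $X_t$ solves $\Sigma=A\Sigma A^\top+\Omega$.

The record is

$$Y_n=\sum_{l=0}^{L}h_lX_{kn-l}+\varepsilon_n. \tag{2}$$

We call the integer $k\ge1$ the *rate*. The scalar weights $h_l$ are not all zero. The measurement error $\varepsilon$ is stationary and uncorrelated with $X$, and its autocovariances vanish beyond some lag. Equal weights give temporal aggregation. We call the case $Y_n=X_{kn}$ *plain subsampling*.

An *explanation* of the record is any model of the form (1)–(2) with the same autocovariances. It may have its own rate, weights and measurement error. We mark its parameters with primes.

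## 3 Aliasing and confounding for a pair of series

We begin with two series, where the mechanism can be seen directly. Let

$$A=\begin{pmatrix}a&0\\c&b\end{pmatrix},\qquad \Omega=\begin{pmatrix}d_1&0\\0&d_2\end{pmatrix},$$

with $abc\ne0$ and $a^2\ne b^2$. Plain subsampling at rate two reveals $\Sigma$ and $A^2$. The square roots of $A^2$ are $\pm A$ and $\pm A'$, where

$$A'=\begin{pmatrix}a&0\\c(a+b)/(a-b)&-b\end{pmatrix}.$$

The alias $A'$ can misstate both the size and the sign of the effect. To reproduce $\Sigma$, it needs the innovation covariance $\Omega'=\Sigma-A'\Sigma A'^\top$. Using $\Sigma_{11}=d_1/(1-a^2)$ and $\Sigma_{12}=ac\Sigma_{11}/(1-ab)$, we obtain

$$\Omega'_{12}=-\frac{2abc\,d_1}{(1-ab)(a-b)}\ne0.$$

The alias must therefore introduce a confounder that the true system does not have.

There are exceptional parameter values. Let $k\ge3$, let $\Omega=I$, and let $A$ be $\rho$ times a rotation through $2\pi/k$, with $0<\rho<1$. Then $A^k$ and $\Sigma$ are multiples of the identity, and two unrelated series explain the record. Our results show that such examples have Lebesgue measure zero within every graph.

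## 4 Undersampling on a network of series

### 4.1 Causal graphs and zero restrictions

The graph of $(A,\Omega)$ has vertices $1,\dots,p$. For $i\ne j$, it contains $j\to i$ when $A_{ij}\ne0$, and $i\leftrightarrow j$ when $\Omega_{ij}\ne0$. Directed cycles are allowed. Self-effects are not drawn, so every cycle has at least two vertices.

For a graph $G$, let $\Theta(G)$ be the set of pairs $(A,\Omega)$ whose graph is contained in $G$. The diagonal entries are free, and $\Theta(G)$ is an open subset of a linear space. "Almost every" refers to Lebesgue measure on that space, so the statements below apply to sparse systems as well as dense ones.

We represent prior knowledge by a graph $H\supseteq G$. Each edge missing from $H$ is a zero restriction. An *$H$-explanation* is an explanation whose graph is contained in $H$.

We write $\mathrm{an}(i)$ for the ancestors of $i$ in $G$, including $i$. A *strong component* is a maximal set of mutual ancestors. A *connected component* uses both types of edge and ignores direction.

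The spectrum of $A$ is the union of the spectra of its diagonal blocks on the strong components. When the eigenvalues are distinct, we label them $\lambda_1,\dots,\lambda_p$ so that the labels in each strong component belong to that block. We write $P_a$ for the spectral projection of $\lambda_a$, so that $A=\sum_a\lambda_aP_a$.

### 4.2 The vertices that a restriction reaches

Call $a$ and $b$ *linked* if $\mathrm{an}(a)$ and $\mathrm{an}(b)$ intersect or are joined by a bidirected edge of $G$. Call them *tied* if there are vertices $i\ne j$ for which one of the following holds.

- **(D)** The edge $j\to i$ is missing from $H$, and a directed walk in $G$ from $j$ to $i$ visits both $a$ and $b$.
- **(C)** The edge $i\leftrightarrow j$ is missing from $H$, $a\in\mathrm{an}(i)$, $b\in\mathrm{an}(j)$, and $a$ and $b$ are linked.

We allow $a=b$. A vertex is *anchored* if it is tied to some vertex. The equivalence relation generated by the ties divides the anchored vertices into *classes*. Whether $a$ and $b$ are tied depends only on their strong components, and all ties can be computed in polynomial time.

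Finally, let $G^{(2)}$ be the graph of $(A^2,\Omega+A\Omega A^\top)$ for generic $(A,\Omega)\in\Theta(G)$. This is the graph of the system observed at every second step. It contains $j\to i$ when $G$ has a directed path of length at most two from $j$ to $i$. It contains $i\leftrightarrow j$ when the parent sets of $i$ and $j$, each including the vertex itself, intersect or are joined by a bidirected edge.

## 5 Identification of the graph, the rate and the effects

In Sections 5.1–5.3 we fix $G$ and the weights $h$. The proofs are in the Supplementary Material.

### 5.1 The causal graph

The first result uses no prior knowledge.

**Theorem 1.** *For almost every $(A,\Omega)\in\Theta(G)$ and every rate $k$, the graph of every explanation contains $G$.*

Since the true model is itself an explanation, $G$ is the unique smallest graph that explains the record. Both the causal edges and the confounding edges are thus determined by the autocovariances.

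### 5.2 The sampling rate

**Theorem 2.** *If $G^{(2)}\not\subseteq H$, then for almost every $(A,\Omega)\in\Theta(G)$ and every $k$, all $H$-explanations have $k'=k$. If $G^{(2)}\subseteq H$, then plain subsampling at an even rate $k$ always has an $H$-explanation with rate $k/2$.*

### 5.3 The causal effects

**Theorem 3.** *For almost every $(A,\Omega)\in\Theta(G)$ and every $k$, each $H$-explanation with $k'=k$ satisfies*

$$A'=\sum_a\omega_a\lambda_aP_a,\qquad \omega_a^k=1, \tag{3}$$

*where $\omega$ is constant on each class, with value $1$ or $-1$.*

*Conversely, under plain subsampling, every real matrix of this form gives an $H$-explanation, provided that $\Omega'=\Sigma-A'\Sigma A'^\top$ is positive definite.*

At an even rate, changing the sign of $A$ on a connected component leaves a plainly subsampled record unchanged. The next result says when this is the only ambiguity.

**Corollary 1.** *Consider $H$-explanations of plain subsampling at a known rate $k\ge2$.*

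1. *For odd $k$, the matrix $A$ is identified for almost every $(A,\Omega)\in\Theta(G)$ if and only if every vertex on a directed cycle of $G$ is anchored.*
2. *For even $k$, it is identified almost everywhere up to one sign per connected component if and only if every connected component with at least two vertices is a single class.*

Suppose now that the innovations are known to be uncorrelated across series, and that nothing else is known. Then $H$ has all directed edges and no bidirected ones. An edge $j\to i$ of $G$ ties $i$ to $j$ through (C), and it places $i\leftrightarrow j$ in $G^{(2)}$. Theorems 2 and 3 give the following.

**Corollary 2.** *Let $G$ have at least one directed edge and no bidirected edges. For almost every $(A,\Omega)\in\Theta(G)$ and every $k$, each explanation with diagonal $\Omega'$ has $k'=k$ and has $A'=\pm A$ on each connected component. If $k$ is odd, then $A'=A$.*

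We add three remarks. (a) The results use only second moments, so they apply to Gaussian and non-Gaussian innovations alike. (b) If $G$ is strongly connected, a single zero restriction of either type puts all vertices in one class. (c) By Theorem 1, an analyst without prior knowledge can first recover $G$ and then apply the other results with $H=G$.

### 5.4 Systems in continuous time

Let $dX_t=AX_t\,dt+dW_t$ be stationary, where the eigenvalues of $A$ have negative real parts and $W$ is a Brownian motion with positive definite covariance $\Omega$. We observe $X$ at integer times. Graphs, parameter sets and explanations are defined as before, within this family of models.

**Theorem 4.** *For almost every $(A,\Omega)\in\Theta(G)$, the graph of every explanation contains $G$. The $H$-explanations are given exactly by the real matrices*

$$A'=A+2\pi\sqrt{-1}\sum_a n_aP_a,\qquad n_a\in\mathbb Z,$$

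*for which $n_a=0$ at every anchored vertex and $\Omega'=-(A'\Sigma+\Sigma A'^\top)$ is positive definite. The drift is identified almost everywhere if and only if every vertex on a directed cycle of $G$ is anchored.*

### 5.5 Estimating the graph

Suppose that we have $N$ observations from plain subsampling of (1), with Gaussian innovations and $k\le K$ for a known $K$. Let $\widehat\Gamma_0$ and $\widehat\Gamma_1$ be the sample autocovariances at lags zero and one.

For each $k'\le K$ and each real $k'$-th root $\widehat A$ of $\widehat\Gamma_1\widehat\Gamma_0^{-1}$, set $\widehat\Omega=\widehat\Gamma_0-\widehat A\widehat\Gamma_0\widehat A^\top$. Form the graph of the entries of $(\widehat A,\widehat\Omega)$ that exceed $N^{-1/4}$ in absolute value. Let $\widehat G$ be one of these graphs with the fewest edges.

**Proposition 1.** *For almost every $(A,\Omega)\in\Theta(G)$, we have $P(\widehat G=G)\to1$ as $N\to\infty$.*

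## 6 Discussion

For almost all first-order linear systems on any graph, undersampling leaves the graph recoverable from second moments. The restrictions needed to recover the effects can then be read from that graph.

The results have three limitations. First, they are generic. The rotation in Section 3 shows that the exceptional set cannot be removed, and estimation will be difficult near it. Second, the free self-effects matter. A directed cycle of length $k$ with zero diagonal and diagonal $\Omega$ looks like a set of unrelated series when sampled at rate $k$. Third, our confounders are serially uncorrelated. Persistent hidden series and autoregressions of higher order are not covered.

The estimator of Section 5.5 enumerates matrix roots, and its cost can grow exponentially with $p$. We do not know whether the graph can always be recovered in polynomial time.

## References

Anderson, B. D. O., Deistler, M., Felsenstein, E., Funovits, B., Koelbl, L. and Zamani, M. (2016). Multivariate AR systems and mixed frequency data: g-identifiability and estimation. *Econometric Theory* 32.

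Blevins, J. R. (2017). Identifying restrictions for finite parameter continuous time models with discrete time data. *Econometric Theory* 33.

Danks, D. and Plis, S. (2013). Learning causal structure from undersampled time series. *NIPS Workshop on Causality*.

Gong, M., Zhang, K., Schölkopf, B., Tao, D. and Geiger, P. (2015). Discovering temporal causal relations from subsampled data. *ICML*.

Gong, M., Zhang, K., Schölkopf, B., Glymour, C. and Tao, D. (2017). Causal discovery from temporally aggregated time series. *UAI*.

Hansen, L. P. and Sargent, T. J. (1983). The dimensionality of the aliasing problem in models with rational spectral densities. *Econometrica* 51.

Hyttinen, A., Plis, S., Järvisalo, M., Eberhardt, F. and Danks, D. (2016). Causal discovery from subsampled time series data by constraint optimization. *Probabilistic Graphical Models*.

Palm, F. C. and Nijman, T. E. (1984). Missing observations in the dynamic regression model. *Econometrica* 52.

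Phillips, P. C. B. (1973). The problem of identification in finite parameter continuous time models. *Journal of Econometrics* 1.

Plis, S., Danks, D., Freeman, C. and Calhoun, V. (2015). Rate-agnostic (causal) structure learning. *NIPS*.

Tank, A., Fox, E. B. and Shojaie, A. (2019). Identifiability and estimation of structural vector autoregressive models for subsampled and mixed-frequency time series. *Biometrika* 106.

Yue, Z., Thunberg, J., Ljung, L., Yuan, Y. and Gonçalves, J. (2021). System aliasing in dynamic network reconstruction: issues on low sampling frequencies. *IEEE Transactions on Automatic Control* 66.

---

# Supplementary Material

We use three standard facts about analytic functions.

- A nonzero real-analytic function on a connected open set has a zero set of measure zero.
- Removing the zero set of a nonzero holomorphic function from a connected complex manifold leaves it connected.
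- A holomorphic function that vanishes on an open set of real parameters vanishes on a complex neighborhood, and hence along every analytic continuation.

## Supplement A. Eigenvalues and eigenvectors on a graph

Let $\mathcal M$ be the set of pairs $(A,\lambda)$ in which $A$ is a complex matrix supported on the diagonal and the directed edges of $G$, its eigenvalues are distinct, and $\lambda$ labels them as in Section 4.1. If the off-diagonal support of $A$ is acyclic and its diagonal entries are distinct, we regard $A$ as the point of $\mathcal M$ with $\lambda_a=A_{aa}$.

**Lemma S.1.** *The complex manifold $\mathcal M$ is connected.*

*Proof.* The matrices with distinct eigenvalues form the complement of a hypersurface in a linear space, so they form a connected set. The manifold $\mathcal M$ is a finite cover of this set. It suffices to realize every permutation of labels within the strong components by a loop.

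Start from a diagonal matrix with generic entries $\lambda_v$. Take a simple directed cycle, give all but one of its edges weight one, and give the last edge weight $c$. Raising the other weights from zero while $c=0$ does not move the eigenvalues. The eigenvalues belonging to the cycle solve

$$q(x):=\prod_{v\text{ on the cycle}}(x-\lambda_v)=c,$$

and the remaining eigenvalues stay fixed.

The polynomial $q$ has simple critical points with distinct critical values. Its monodromy group is therefore generated by transpositions. The group is transitive because the plane with finitely many points removed is connected. It is thus the full symmetric group on the cycle. The loops in $c$ can be chosen to avoid the finitely many values at which a root meets one of the fixed eigenvalues.

Symmetric groups on overlapping sets generate the symmetric group on their union. Any two vertices of a strong component are joined by a chain of overlapping cycles, which completes the proof. ∎

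The projections $P_a$ are holomorphic on $\mathcal M$. Locally we write $P_a=r_a\ell_a^\top$, with holomorphic right and left eigenvectors. The coordinates indexed by the descendants of $a$ span an invariant subspace on which $\lambda_a$ is an eigenvalue. Applying this to $A$ and to its transpose gives

$$r_a(i)=0\ \text{ unless } a\in\mathrm{an}(i),\qquad \ell_a(u)=0\ \text{ unless } u\in\mathrm{an}(a). \tag{S.1}$$

Whether the expressions in the next lemma vanish does not depend on how the eigenvectors are normalized.

**Lemma S.2.**

1. *If $a\in\mathrm{an}(i)$ and $b\in\mathrm{an}(j)$, then $r_a(i)r_b(j)+r_b(i)r_a(j)$ is not identically zero.*
2. *The function $\ell_a^\top\Omega\ell_b$ is not identically zero if and only if $a$ and $b$ are linked.*

*Proof.* For the first claim, choose two directed paths joining $a,b$ to $i,j$, in either matching, with the smallest total length. Their union is acyclic. Otherwise we could subtract a cycle from the integer flow that they define, and decompose the remainder to obtain a shorter pair.

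Give the edges of this union weight one and all other edges weight zero. Choose real diagonal entries that decrease strictly along a topological order. With $r_a(a)=1$, each proper descendant $v$ of $a$ in this subgraph satisfies

$$r_a(v)=\frac{\sum_{u\to v}r_a(u)}{\lambda_a-\lambda_v}>0,$$

and the other coordinates vanish. The same holds for $r_b$. Both products in the claim are then nonnegative, and at least one is positive.

Taking $a=b$ and $i=j$ shows that $r_a(i)\not\equiv0$ for $a\in\mathrm{an}(i)$. By transposition, $\ell_a(u)\not\equiv0$ for $u\in\mathrm{an}(a)$.

For the second claim, suppose first that $u$ is a common ancestor of $a$ and $b$. The coefficient of $\Omega_{uu}$ is $\ell_a(u)\ell_b(u)$, which is not identically zero because $\mathcal M$ is connected. If the ancestor sets are disjoint and are joined by $u\leftrightarrow v$, the coefficient of $\Omega_{uv}$ is $\ell_a(u)\ell_b(v)\not\equiv0$. If $a$ and $b$ are not linked, every term vanishes by (S.1). ∎

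## Supplement B. Reduction to countably many aliases

**The exceptional set.** The parameters at which the $\lambda_a$ are nonzero and the products $\lambda_a\lambda_b$, $a\le b$, are distinct form an open subset of $\Theta(G)$ with full measure. Cover it by countably many balls $U$ on which the eigenvalues and their logarithms are analytic.

A *branch* consists of such a ball, two rates $k$ and $k'$, and analytic functions $\mu_a$ with $\mu_a^{k'}=\lambda_a^k$. There are countably many branches. On each one, define

$$A^*=\sum_a\mu_aP_a,\qquad 
\Omega^*=\Sigma-A^*\Sigma (A^*)^\top=\sum_{a,b}\frac{1-\mu_a\mu_b}{1-\lambda_a\lambda_b}\,P_a\Omega P_b^\top. \tag{S.2}$$

The star is a label and does not denote conjugation. The last equality follows from $\Sigma=\sum_{a,b}P_a\Omega P_b^\top/(1-\lambda_a\lambda_b)$.

Let $g(x)=\sum_{l,m}h_lh_mx^{m-l}$, which is a nonzero Laurent polynomial. We discard the parameters at which any of the following occurs:

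- $g(\lambda_a)=0$ for some $a$, or $\lambda_a^k=\lambda_b^k$ for some $k$ and $a\ne b$;
- one of the nonzero functions in Lemma S.2 vanishes;
- an entry of $A^*$ or $\Omega^*$ vanishes without vanishing identically on its branch.

This is a countable union of null sets. We call the remaining parameters *regular*.

**Lemma S.3.** *At a regular parameter, every explanation satisfies $A'=A^*$ and $\Omega'=T\Omega^*$ for some branch and some invertible diagonal matrix $T$.*

*Proof.* For large $n$, the autocovariance of the record is $\Gamma_n=A^{kn}g(A)\Sigma$. This matrix is invertible, and $\Gamma_{n+1}=A^k\Gamma_n$. The same recursion holds for the explanation, so $A'^{k'}=A^k$.

The matrix $A'$ commutes with $A^k$, whose eigenvalues are distinct. Hence $A'=\sum_a\mu_aP_a$ with $\mu_a^{k'}=\lambda_a^k$, which identifies the branch.

For large $n$, $\Gamma_n$ also equals a polynomial in $A'$ times $\Sigma'$, and that polynomial must be invertible. Therefore $\Sigma'=T\Sigma$ with $T=\sum_at_aP_a$ invertible. Symmetry of $\Sigma'$ gives

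$$(t_a-t_b)\,\frac{\ell_a^\top\Omega\ell_b}{1-\lambda_a\lambda_b}=0.$$

Adjacent vertices are linked, so $t$ is constant on each connected component. The sum of the $P_a$ over a connected component is the coordinate projection onto it. Thus $T$ is diagonal. Since $T$ commutes with $A'$, we obtain $\Omega'=\Sigma'-A'\Sigma'A'^\top=T\Omega^*$. ∎

It follows that, at a regular parameter, **a zero in an explanation forces the corresponding entry of (S.2) to vanish identically on its branch.**

Let $\mathcal M_0\subset\mathcal M$ be the set where all $\lambda_a\ne0$ and all $\lambda_a\lambda_b\ne1$. It is connected, and the roots $\mu_a$ continue along every path in it. An entry that vanishes identically on a branch therefore vanishes near every point of $\mathcal M_0$, for some choice of the roots. By linearity, it does so for all symmetric $\Omega$ supported on the diagonal and the bidirected edges of $G$.

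**Two useful formulas.** Suppose that the only nonzero off-diagonal entries of $A$ are ones along a simple path from $j$ to $i$. Then

$$[(xI-A)^{-1}]_{ij}=\prod_{v\text{ on the path}}(x-\lambda_v)^{-1}.$$

Taking residues gives, for any numbers $z_a$,

$$\Big[\sum_az_aP_a\Big]_{ij}=\sum_{v}\frac{z_v}{\prod_{u\ne v}(\lambda_v-\lambda_u)}, \tag{S.3}$$

where $u$ and $v$ range over the path.

Next, fix $i\ne j$ and put $s=k/k'$. For $a<b$, let

$$N_{ab}=(\ell_a^\top\Omega\ell_b)\{r_a(i)r_b(j)+r_b(i)r_a(j)\},$$

and let $N_{aa}=(\ell_a^\top\Omega\ell_a)\,r_a(i)r_a(j)$. Replacing $A$ by $\sqrt x\,A$ leaves the projections unchanged and multiplies each $\mu_a$ by $x^{s/2}$. If $\Omega^*_{ij}$ vanishes identically on a branch, then at each point of its ball, and for all $x$ near one,

$$\sum_{a\le b}N_{ab}\,\frac{1-x^s\mu_a\mu_b}{1-x\lambda_a\lambda_b}=0. \tag{S.4}$$

## Supplement C. Identifiability in discrete time

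### C.1 Proof of Theorem 1

Fix a regular parameter and a branch. In each of the two test matrices below, the diagonal entries are distinct and lie in $(0,1)$.

Suppose that $j\to i$ is in $G$. At the matrix whose only nonzero off-diagonal entry is $A_{ij}=1$, formula (S.3) gives

$$A^*_{ij}=\frac{\mu_i-\mu_j}{\lambda_i-\lambda_j}.$$

This is nonzero for every choice of roots, because $|\mu_i|=\lambda_i^s\ne\lambda_j^s=|\mu_j|$.

Suppose that $i\leftrightarrow j$ is in $G$. At a diagonal matrix $A$,

$$\Omega^*_{ij}=\frac{1-\mu_i\mu_j}{1-\lambda_i\lambda_j}\,\Omega_{ij}.$$

This is nonzero whenever $\Omega_{ij}\ne0$, because $|\mu_i\mu_j|<1$.

Neither entry can therefore vanish identically on the branch. By regularity and Lemma S.3, every explanation contains every edge of $G$. ∎

### C.2 Proof of Theorem 2

Take an $H$-explanation at a regular parameter, and an edge of $G^{(2)}$ that is missing from $H$.

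*A directed edge.* If this edge is $j\to i$, then $G$ contains a path $j\to v\to i$. Continue the identity $A^*_{ij}=0$ to the matrices supported on the diagonal and this path. By (S.3), the three points $(\lambda_j,\mu_j)$, $(\lambda_v,\mu_v)$ and $(\lambda_i,\mu_i)$ are collinear on an open set of diagonal entries.

Varying $\lambda_v$ alone shows that $\mu_v$ is an affine function of it. But $\mu_v$ is a nonzero multiple of a branch of $\lambda_v^s$, with $s>0$. Hence $s=1$.

*A bidirected edge.* If the edge is $i\leftrightarrow j$, then $(A\Omega A^\top)_{ij}$ is a nonzero polynomial on $\Theta(G)$. Choose a point of the ball where

$$\sum_{a\le b}N_{ab}\lambda_a\lambda_b=(A\Omega A^\top)_{ij}\ne0. \tag{S.5}$$

The rational function $\sum N_{ab}/(1-x\lambda_a\lambda_b)$ is then nonzero, since (S.5) is its derivative at zero. By (S.4), it equals $x^s$ times another rational function. Hence $s$ is a positive integer.

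The products $\lambda_a\lambda_b$ are distinct, so poles from different terms of (S.4) cannot cancel. Thus $\mu_a\mu_b=(\lambda_a\lambda_b)^s$ whenever $N_{ab}\ne0$, and (S.4) becomes

$$\sum_{m=0}^{s-1}x^m\sum_{a\le b}N_{ab}(\lambda_a\lambda_b)^m=0.$$

For $s\ge2$, the coefficient of $x$ contradicts (S.5). Again $s=1$.

Finally, if $G^{(2)}\subseteq H$ and $k$ is even, the model $(A^2,\Omega+A\Omega A^\top)$ with rate $k/2$ is an $H$-explanation. ∎

### C.3 Proof of Theorem 3

Since $k'=k$, we have $\mu_a=\omega_a\lambda_a$, where the $k$-th roots of unity $\omega_a$ are constant on the branch.

*Ties of type (D).* Suppose that $j\to i$ is missing from $H$. Then $\sum_a\omega_a\lambda_a(P_a)_{ij}$ vanishes identically. Replacing $A$ by $A+cI$ and differentiating in $c$ gives

$$\sum_a\omega_a(P_a)_{ij}=0.$$

By Lemma S.1, this identity holds on all of $\mathcal M$.

Apply (S.3) with $z=\omega$ to a simple path from $j$ to $i$. For two vertices $u\ne v$ on the path, multiply the identity by $\lambda_u-\lambda_v$ and let $\lambda_u\to\lambda_v$. This gives $\omega_u=\omega_v$.

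Permuting labels within the strong components maps $\mathcal M$ to itself. The same conclusion therefore holds after any such permutation of $\omega$. It follows that $\omega$ is constant on the union of the strong components met by the path.

Erasing the loops of a directed walk gives a simple path that meets the same strong components. Hence $\omega_a=\omega_b$ for every tie of type (D).

*Ties of type (C).* For such a tie, $N_{ab}\ne0$ by Lemma S.2 and regularity. The pole of (S.4) at $x=(\lambda_a\lambda_b)^{-1}$ must be removable. Hence $\omega_a\omega_b=1$.

*The roots are real.* Ties depend only on strong components, so both relations force $\omega$ to be constant on every anchored strong component. The spectrum of that block is closed under complex conjugation. Since $A'$ is real, conjugate eigenvalues have conjugate values of $\omega$, and real eigenvalues have real values. The constant is therefore $1$ or $-1$. Both relations now say that $\omega_a=\omega_b$, so $\omega$ is constant on each class.

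*The converse.* Let $A'$ be a real matrix as in the theorem. It satisfies $A'^k=A^k$, so it is stable. With the stated $\Omega'$, its stationary covariance is $\Sigma$. It therefore gives an explanation, and we only need to check the zeros.

Suppose that $j\to i$ is missing from $H$. By (S.1), $(P_a)_{ij}$ vanishes unless $a$ lies on a walk from $j$ to $i$. All such vertices are tied to $j$ and share a value of $\omega$. Thus $A'_{ij}$ is a multiple of $A_{ij}=0$.

Suppose that $i\leftrightarrow j$ is missing from $H$. By (S.1), $(P_a\Omega P_b^\top)_{ij}$ vanishes unless $a$ and $b$ are tied, and in that case $\omega_a\omega_b=1$. Formula (S.2) gives $\Omega'_{ij}=\Omega_{ij}=0$. ∎

### C.4 Proof of Corollary 1

Let $k$ be odd. Then $\omega=1$ on every class. A vertex on no directed cycle has the real eigenvalue $A_{aa}$, so its root $\omega_a$ is real and also equals one. This proves sufficiency for odd $k$. For even $k$, sufficiency is immediate from Theorem 3, since an isolated vertex also has a real root.

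For necessity with odd $k$, take an unanchored simple cycle of length $m$. Give its edges weights with product $-1$, and make all other free entries of $A$ small and generic. Its block has a conjugate pair of nonreal eigenvalues close to roots of $x^m=-1$. Set $\omega=\exp(\pm2\pi\sqrt{-1}/k)$ on this pair and $\omega=1$ elsewhere.

For even $k$, failure of the condition gives a connected component that properly contains a class or an unanchored vertex. Take $A$ near a generic real diagonal matrix. Set $\omega=-1$ on that class or vertex and $\omega=1$ elsewhere.

In either case, $A'$ is real and differs from $A$ by more than the permitted signs. Multiply both matrices by a small $c>0$. As $c\to0$, we have $\Omega'\to\Omega$, so $\Omega'$ is eventually positive definite. All these conditions are open, and identification fails on a set of positive measure. ∎

### C.5 Proof of Proposition 1

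The record is a stable Gaussian autoregression, so $\widehat\Gamma_0$ and $\widehat\Gamma_1\widehat\Gamma_0^{-1}$ estimate $\Sigma$ and $A^k$ with error $O_P(N^{-1/2})$. At a regular parameter, $A^k$ has distinct nonzero eigenvalues. Near this matrix, the real roots of order at most $K$ form a finite collection of smooth functions.

Each candidate $(\widehat A,\widehat\Omega)$ is therefore within $O_P(N^{-1/2})$ of a corresponding pair $(A^*,\Omega^*)$. With probability tending to one, thresholding recovers the graphs of all these pairs. The proof of Theorem 1 did not use positivity of $\Omega^*$, so each of these graphs contains $G$. One of them is $G$ itself. ∎

## Supplement D. Identifiability in continuous time

We prove Theorem 4. The record determines $\Sigma$ and $e^A$, and is determined by them. For almost every $A$, the numbers $e^{\lambda_a}$ are distinct, as are the sums $\lambda_a+\lambda_b$ with $a\le b$. Every explanation then has $A'=\sum_a\mu_aP_a$ with $\mu_a=\lambda_a+2\pi\sqrt{-1}\,n_a$, and

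$$\Omega'=\sum_{a,b}\frac{\mu_a+\mu_b}{\lambda_a+\lambda_b}\,P_a\Omega P_b^\top. \tag{S.6}$$

There are countably many integer vectors $n$. We discard null sets as in Supplement B, and continue identities through the connected subset of $\mathcal M$ where all $\lambda_a+\lambda_b\ne0$.

*The graph.* Use the two test matrices of Section C.1, now with distinct negative diagonal entries. The factors $\mu_i-\mu_j$ and $\mu_i+\mu_j$ have nonzero real parts. Hence every edge of $G$ is present in every explanation.

*The restrictions.* If $j\to i$ is missing from $H$, then $A_{ij}=A'_{ij}=0$, so $\sum_an_a(P_a)_{ij}$ vanishes identically. The argument of Section C.3 gives $n_a=n_b$ for ties of type (D).

If $i\leftrightarrow j$ is missing from $H$, replace $A$ by $A+cI$ in (S.6). Since $\Omega_{ij}=0$, we obtain

$$\sum_{a\le b}\frac{N_{ab}(n_a+n_b)}{\lambda_a+\lambda_b+2c}=0$$

for all small $c$. The poles are distinct, so $n_a+n_b=0$ for ties of type (C).

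In both cases, $n$ is constant on each anchored strong component. Since $A'$ is real, $n$ vanishes at real eigenvalues and takes opposite values at conjugate ones. The constant is therefore zero. Conversely, if $n$ vanishes at all anchored vertices, then (S.1) and (S.6) show that the restricted entries of $(A',\Omega')$ equal those of $(A,\Omega)$.

*The criterion.* A vertex on no directed cycle has a real eigenvalue, and hence $n_a=0$. If all other vertices are anchored, it follows that $A'=A$.

Otherwise, choose an unanchored conjugate pair as in Section C.4. Set $n=\pm1$ on this pair and $n=0$ elsewhere. Replace $A$ by $A-cI$ and let $c\to\infty$. The difference $A'-A$ stays fixed and $\Sigma\to0$, so

$$\Omega'=\Omega-(A'-A)\Sigma-\Sigma(A'-A)^\top\longrightarrow\Omega.$$

For large $c$, both drifts are stable and $\Omega'$ is positive definite. This second explanation persists on an open subset of $\Theta(G)$. ∎
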